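# CAPELLI IDENTITIES FOR THE QUANTUM QUEER SUPERALGEBRA

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Capelli identity [1] compares two descriptions of one commutative ring. The Lie algebra $\mathfrak{gl}_N$ acts by vector fields on $N\times M$ matrices. The centre of its enveloping algebra is mapped onto the ring of $\mathfrak{gl}_N\times\mathfrak{gl}_M$-invariant differential operators with polynomial coefficients; see [2]. The identity exhibits central elements whose images are *normally ordered*, with all derivations to the right of all coordinates. The higher Capelli identities [3, 4] do this for a basis of the centre.

Nazarov [5] carried this theory over to the queer Lie superalgebra $\mathfrak q_N$. He attached a central element to every strict partition, and computed its image as a normally ordered operator [5, Theorem 4.7]. The eigenvalues of these operators are Ivanov's factorial Schur $Q$-polynomials [6]; see [7, 8]. The strongest form of the result is due to Kashuba and Molev [8], whose *universal* matrix identities yield the scalar ones on taking supertraces. For $\mathrm U_q(\mathfrak{gl}_N)$ the corresponding identities are in [9, 10, 11]; see [12] for $q$-immanants of general linear superalgebras.

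Much less has been known for Olshanski's quantum queer superalgebra $\mathrm U_q(\mathfrak q_N)$ [13], which is not quasitriangular. Even its centre has not been determined. That problem was raised in [14]. Savage [15] constructed a sequence of central elements, and conjectured that together with one evident central element and its inverse they generate the centre. The conjecture is restated by Liu, Molev and Zhang [16]. In this article we extend Nazarov's theorem, in its universal form, to $\mathrm U_q(\mathfrak q_N)$. We also establish the Harish-Chandra isomorphism, prove Savage's conjecture, and find all invariant quantum differential operators. Throughout, $q$ is an indeterminate.

In Section 2 we collect our tools, most of which come from [13, 15, 16, 17]. These are the Hecke–Clifford algebra $H_n$, the quantum supertrace $\operatorname{Str}$, and commuting Jucys–Murphy elements $X_1,\dots,X_n$ with entries in $\mathrm U_q(\mathfrak q_N)$.

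In Section 3 we define the Capelli element $C_\lambda$ as a multiple of $\operatorname{Str}(\Theta_\lambda F_1\cdots F_n)$. Here $\Theta_\lambda\in H_n$ is the central idempotent of the strict partition $\lambda$, and $F_k=(X_k^{-1}-X_k)/2(q-q^{-1})$. By Theorem 3.4 its Harish-Chandra image is
$$
\Lambda^{-1}\,Q_\lambda(\tau_1,\dots,\tau_N)\,\Lambda\,,\qquad \Lambda=\prod_{i<j}\frac{y_i-y_j}{y_iy_j-1}\,.
$$
In this formula $Q_\lambda$ is the Schur $Q$-polynomial, and the $\tau_i$ are explicit $q$-difference operators, applied to the function $\Lambda$. The proof uses a trace functional in the spirit of the modified traces of [18].

In Section 4 we show that the centre is isomorphic to $\Gamma_N\oplus K\Gamma_N$. Here $K^2=y_1\cdots y_N$, and $\Gamma_N$ consists of the symmetric Laurent polynomials $f$ for which $f(t,t^{-1},y_3,\dots,y_N)$ does not depend on $t$. This is the quantum version of Sergeev's theorem [19]. The centre is generated by $K^{\pm1}$ and the one-row elements $C_{(n)}$; see Theorem 4.3. One classical property fails: the $C_\lambda$ are linearly independent, but they do not span the centre. Theorem 4.4 gives a larger family of Capelli elements which, together with the powers of $K$, does span it.

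Section 5 contains the Capelli identities. We construct partial derivations on the quantum coordinate superalgebra of [20] and prove, for all $M$ and $N$, that
$$
F_1\cdots F_n\ \mapsto\ x_1\cdots x_n\,\partial_n\cdots\partial_1\,.
$$
So $C_\lambda$ is mapped to a normally ordered operator $I_\lambda$. Its eigenvalue on the component labelled by $\mu$ is non-zero exactly when $\lambda\subset\mu$, and tends to the classical eigenvalue as $q\to1$; see Theorem 5.3. Finally, by Theorem 5.4 every invariant differential operator is the image of a central element.

## 2. Jucys–Murphy elements and the quantum supertrace

We work over the algebraic closure $\mathbb K$ of $\mathbb C(q)$, and put $\xi=q-q^{-1}$ and $v=q^2$. All spaces are $\mathbb Z_2$-graded, and tensor products obey the sign rule. Homomorphisms of modules may be even or odd. An element is *central* if it supercommutes with all elements.

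Let $V$ have the basis $e_i$ with $i=\pm1,\dots,\pm N$. The parity $\bar\imath$ of $e_i$ is $0$ for $i>0$ and $1$ for $i<0$. In terms of the matrix units put
$$
J=\sum_j(-1)^{\bar\jmath}E_{j,-j}\,,\qquad P=\sum_{i,j}(-1)^{\bar\jmath}E_{ij}\otimes E_{ji}\,,\qquad S=\sum_{i\le j}S_{ij}\otimes E_{ij}\,,
$$
where
$$
S_{ii}=1+(q^{\operatorname{sgn}i}-1)(E_{ii}+E_{-i,-i})\,,\qquad S_{ij}=(-1)^{\bar\imath}\,\xi\,(E_{ji}+E_{-j,-i})\quad(i<j).
$$
The algebra $\mathrm U_N=\mathrm U_q(\mathfrak q_N)$ has generators $L_{ij}$ of parity $\bar\imath+\bar\jmath$, where $i\le j$. With $L=\sum L_{ij}\otimes E_{ij}$ its defining relations are
$$
L_{ii}L_{-i,-i}=1\,,\qquad L^{(1)}L^{(2)}S=S\,L^{(2)}L^{(1)}. \tag{2.1}
$$
Superscripts indicate the copies of $V$ in which an operator acts. This is a Hopf superalgebra with $\Delta(L_{ij})=\sum_kL_{ik}\otimes L_{kj}$, and it acts on $V$ by $L\mapsto S$. Denote its centre by $\mathrm Z_N$.

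Put $K_i=L_{ii}$ for $i>0$. A vector has *weight* $\nu\in\mathbb Z^N$ if each $K_i$ acts on it as $q^{\nu_i}$. The vectors $e_{\pm i}$ have the unit weight $\epsilon_i$, and $L_{ij}$ has weight $\epsilon_{|j|}-\epsilon_{|i|}$. Hence $K=K_1\cdots K_N$ is central.

The *Hecke–Clifford algebra* $H_n$ has even generators $T_1,\dots,T_{n-1}$ obeying the braid relations, and pairwise anticommuting odd generators $J_1,\dots,J_n$. The other relations are
$$
T_k-T_k^{-1}=\xi\,,\qquad J_k^2=-1\,,\qquad T_kJ_k=J_{k+1}T_k\,,\qquad T_kJ_l=J_lT_k\quad(l\ne k,k+1).
$$
It acts on $V^{\otimes n}$. The generator $J_k$ acts as $J^{(k)}$, and $T_k$ acts as $T=PS$ in the copies $k,k+1$. Put $G_k=1+J_kJ_{k+1}$ and $\tilde T_k=J_{k+1}^{-1}T_k^{-1}J_k$. The relations give
$$
\tilde T_k=T_k-\xi J_kJ_{k+1}\,,\qquad \tilde T_k^{-1}=J_k^{-1}T_kJ_{k+1}=T_k-\xi G_k\,. \tag{2.2}
$$

For a strict partition $\mu$ with $\ell(\mu)$ parts, let $P_\mu$ and $Q_\mu=2^{\ell(\mu)}P_\mu$ be the Schur $P$- and $Q$-polynomials in $t_1,\dots,t_N$; see [21, III.8]. Let $g_\mu$ be the number of standard shifted tableaux of shape $\mu$. We will use three known results. Here are the first two.

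**(A)** (See [13, 22, 23].) The algebra $\mathrm U_N$ has a basis of products $u_-u_0u_+$. Here $u_-$ and $u_+$ are ordered monomials in the generators of negative and of positive weight. The factor $u_0$ is a Laurent monomial in the $K_i$ times an ordered monomial in the $L_{-i,i}$. Each odd generator occurs at most once. The elements $L_{-i,i}$ pairwise anticommute.

**(B)** (See [13, Theorems 5.2, 5.3] and [24, Section 2].) The images of $\mathrm U_N$ and $H_n$ in $\operatorname{End}V^{\otimes n}$ are semisimple, and each is the supercommutant of the other. The irreducible $\mathrm U_N$-modules $V_\mu$ in $V^{\otimes n}$ are labelled by the strict partitions $\mu$ of $n$ with $\ell(\mu)\le N$. The isotypic component of $V_\mu$ is the image of the minimal central idempotent $\Theta_\mu\in H_n$. The module $V_\mu$ has highest weight $\mu$ and character $2^{\lceil\ell(\mu)/2\rceil}P_\mu$. Its endomorphisms are scalars if $\ell(\mu)$ is even. Otherwise they are spanned by $1$ and an odd automorphism $\theta$.

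By the Pieri rule $P_{(1)}P_\mu=\sum P_{\mu+\epsilon_i}$, the constituents of $V_\mu\otimes V$ are the $V_{\mu+\epsilon_i}$ with $\mu+\epsilon_i$ strict. In particular, $\Theta_\lambda V^{\otimes n}$ has character $2^ng_\lambda P_\lambda$.

**Lemma 2.1.** *The algebra $\mathrm U_N$ acts faithfully on $\bigoplus_nV^{\otimes n}$. Its centre is even.*

*Proof.* Take the monomials in $L_{ij}/\xi$ with $i<j$ and in $(K_i-1)/(q-1)$, ordered as in (A). For any $u\in\mathrm U_N$ and large $m$, the element $K^mu$ is a linear combination of them. Their matrices on $V^{\otimes n}$ are regular at $q=1$. There they become, up to signs, the matrices of a Poincaré–Birkhoff–Witt basis of $\mathrm U(\mathfrak q_N)$. The latter algebra acts faithfully on the sum of the tensor powers; see [5, Section 4]. So our monomials act by linearly independent operators.

An odd central element has zero square. Hence it annihilates every $V_\mu$, and is zero. $\square$

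Let $u\in\mathrm U_N$ be even and of weight zero. Expand it in the basis (A), and denote by $\chi(u)$ the part which involves only $K_1^{\pm1},\dots,K_N^{\pm1}$. A non-empty even product of distinct elements $L_{-i,i}$ has trace zero, being a product of two anticommuting operators. So on the highest weight space of a finite-dimensional module of highest weight $\nu$,
$$
\operatorname{tr}u\,/\operatorname{tr}1=\chi(u)(q^\nu)\,, \tag{2.3}
$$
where the right side is the value at $K_i=q^{\nu_i}$. In particular, $z\in\mathrm Z_N$ acts on $V_\mu$ as $\chi(z)(q^\mu)$. The points $q^\mu$ are Zariski dense. By Lemma 2.1 the *Harish-Chandra map* $\chi:\mathrm Z_N\to\mathbb K[K_1^{\pm1},\dots,K_N^{\pm1}]$ is therefore an injective homomorphism.

Let $D$ be the diagonal matrix with entries $D_i=q^{2|i|-2N-1}$. The *quantum supertrace* is $\operatorname{Str}A=\operatorname{str}(DA)$. We write $\operatorname{Str}_k$ when it is applied to the $k$-th copy of $V$, and omit the subscript when it is applied to all copies. Note that $\operatorname{Str}1=\operatorname{Str}J=0$. The next lemma is contained in [15, 16]; we include the standard argument.

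**Lemma 2.2.** (a) *We have $T=\sum_sB_s\otimes A_s$, where both $\{A_s\}$ and $\{B_s\}$ are bases of $\operatorname{End}V$.*

(b) *We have $\operatorname{Str}_2T_1=\operatorname{Str}_2T_1^{-1}=\operatorname{Str}_2\tilde T_1=1$.*

(c) *For any module $W$, the map $\operatorname{Str}$ sends endomorphisms of the module $W\otimes V$ to endomorphisms of $W$.*

*Proof.* For $A\in\operatorname{End}V$ we have $\operatorname{str}_2(A^{(2)}T)=\sum_{i\le j}\pm E_{ij}AS_{ij}$. For $A=E_{ab}$ this is a non-zero multiple of $E_{ab}$ plus entries in the rows $i<a$. So this linear function of $A$ is invertible, which is (a).

For even $A$ the sign is $(-1)^{\bar\imath+\bar\jmath}$. Taking $A=D$ we get the diagonal matrix with entries
$$
q^{\operatorname{sgn}i}D_i+\xi\sum_{j>i}(-1)^{\bar\jmath}D_j=1 .
$$
Together with (2.2) this proves (b).

Now apply $\operatorname{Str}_3$ to $T_2T_1T_2^{-1}=T_1^{-1}T_2T_1$. The result is $1$. By (a) and (b) it follows that $\operatorname{Str}_2(TA^{(1)}T^{-1})=\operatorname{Str}A$ for every $A$. Equivalently, $\operatorname{Str}_1(SA^{(1)}S^{-1})=\operatorname{Str}A$. An operator $b$ on $W\otimes V$ is a module endomorphism if and only if $(L^{(2)})^{-1}bL^{(2)}=SbS^{-1}$. Applying $\operatorname{Str}_1$ gives (c). $\square$

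Introduce the even elements of $\mathrm U_N\otimes\operatorname{End}V$
$$
X=J^{-1}L^{-1}JL\,,\qquad \Omega=X+X^{-1},\qquad F=\frac{X^{-1}-X}{2\xi}\,.
$$
Since $J^2=-1$, we have $J^{-1}XJ=X^{-1}$. By (2.1) the map $PL:W\otimes V\to V\otimes W$ is a homomorphism for any module $W$. Hence $L^{-1}JL$ and $X$ act by endomorphisms of $W\otimes V$. This action is *natural*: it commutes with $\varphi\otimes1$ for any homomorphism $\varphi:W\to W'$.

Let $X_k\in\mathrm U_N\otimes\operatorname{End}V^{\otimes n}$ be given by the action of $X$ on $(W\otimes V^{\otimes(k-1)})\otimes V$, where $W=\mathrm U_N$. Define $\Omega_k$ and $F_k$ likewise. By naturality, $X_k$ commutes with $X_1,\dots,X_{k-1}$ and with $H_{k-1}$. On $(W\otimes V)\otimes V$ the matrix $L$ acts as $L^{(2)}S=PL^{(1)}T$. Therefore
$$
X_{k+1}=\tilde T_kX_kT_k\,. \tag{2.4}
$$
For the trivial module $W$ we have $X_1=1$, and the $X_k$ become the Jucys–Murphy elements of Jones and Nazarov. Put
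$$
\kappa(y)=2\,(qy+q^{-1}y^{-1})/(q+q^{-1}).
$$
Here is the third known result.

**(C)** (See [17]. For the agreement of its labelling with (B), see [24, Section 2].) For trivial $W$ the sum $\Omega_1+\dots+\Omega_n$ is central in $H_n$. It acts on $\Theta_\mu H_n$ as $\sum_i\sum_{c=0}^{\mu_i-1}\kappa(v^c)$.

It follows that
$$
\Omega\ \text{ acts as }\ \kappa(v^{\mu_i})\ \text{ on the isotypic component of }V_{\mu+\epsilon_i}\text{ in }V_\mu\otimes V. \tag{2.5}
$$
The eigenvalue in (C) equals $2\sum_i(v^{\mu_i}-v^{-\mu_i})/(v-v^{-1})$, and it determines $\mu$. So $\Theta_\mu$ is a Lagrange interpolation polynomial in $\Omega_1+\dots+\Omega_n$ with coefficients in $\mathbb C(q)$.

## 3. Eigenvalues of the Capelli elements

For a strict partition $\lambda$ of $n$ define the *Capelli element*
$$
C_\lambda=2^{\ell(\lambda)-n}\,g_\lambda^{-1}\,\operatorname{Str}(\Theta_\lambda F_1\cdots F_n)\,.
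$$
It is central by Lemma 2.2(c). In this section we compute $\chi(C_\lambda)$.

Put $y_i=K_i^2$, and let $\sigma_i$ be the substitution $K_i\mapsto qK_i$. Set
$$
\phi(y)=\frac{y^{-1}-y}{v-v^{-1}}\,,\qquad \tau_i=\phi(y_i)\,\sigma_i\,,\qquad \Lambda=\prod_{i<j}\frac{y_i-y_j}{y_iy_j-1}\,.
$$
For a symmetric polynomial $f$ consider the operator $\mathcal M(f)=\Lambda^{-1}\circ f(\tau_1,\dots,\tau_N)\circ\Lambda$. Write $\mathcal M_r=\mathcal M(t_1^r+\dots+t_N^r)$. Thus
$$
\mathcal M_1=\sum_ia_i\sigma_i\,,\qquad a_i=\phi(y_i)\prod_{j\ne i}\frac{(vy_i-y_j)(y_iy_j-1)}{(y_i-y_j)(vy_iy_j-1)}\,. \tag{3.1}
$$
These operators are *stable*: since $\phi(1)=0$, setting $K_N=1$ and $t_N=0$ turns them into the same operators for $N-1$.

**Lemma 3.1.** *For any Laurent polynomial $f$ we have $\operatorname{Str}f(X)=-\operatorname{Str}f(X^{-1})$ and $\operatorname{Str}Jf(X)=0$. In particular, for any polynomial $\psi$,*
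$$
\operatorname{Str}\psi(\Omega)=0\,,\qquad \operatorname{Str}X\psi(\Omega)=-\xi\operatorname{Str}F\psi(\Omega)\,.
$$

*Proof.* The odd matrix $J$ commutes with $D$. So conjugation by $J$ changes the sign of the quantum supertrace of an even element. The element $\operatorname{Str}Jf(X)$ is odd and central, so it vanishes by Lemma 2.1. $\square$

Call $\mu$ *generic* if all the numbers $\mu_1-\mu_2,\dots,\mu_{N-1}-\mu_N,\mu_N$ are at least $2$. Then $V_\mu\otimes V$ consists of two copies of each $V_{\mu+\epsilon_i}$. Let $\pi_i$ be the projector onto these two copies. By (2.5) it is a polynomial in $\Omega$. Introduce the series in $u^{-1}$ with central coefficients
$$
B(u)=1-\xi^2\operatorname{Str}F\,(u-\Omega)^{-1}.
$$

**Proposition 3.2.** *For generic $\mu$, the operator $\operatorname{Str}F\pi_i$ on $V_\mu$ is the scalar $2a_i(q^\mu)$. Moreover,*
$$
\chi(B(u))=\prod_{j=1}^N\frac{u-\kappa(v^{-1}y_j)}{u-\kappa(y_j)}\,. \tag{3.2}
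$$
*For any $z\in\mathrm Z_N$, the element $\operatorname{Str}\Delta(z)F$ is central and has image $2\mathcal M_1\chi(z)$ under $\chi$.*

*Proof.* Denote the scalar in question by $\beta_i$. Put $\kappa_i=\kappa(v^{\mu_i})$ and $\kappa_i'=\kappa(v^{\mu_i-1})$. These $2N$ numbers are distinct. By (2.2) and (2.4),
$$
T_1X_2-X_1T_1=\xi G_1X_2\,,\qquad T_1X_2^{-1}-X_1^{-1}T_1=-\xi X_1^{-1}G_1\,.
$$
Hence
$$
T_1\Omega_2-\Omega_1T_1=\xi\,(G_1X_2-X_1^{-1}G_1)\,. \tag{3.3}
$$
Fix $j$ and take $W=V_{\mu-\epsilon_j}$. Let $\rho\neq0$ project $W\otimes V$ onto its isotypic component of type $V_\mu$, so that $\rho\,\Omega_1=\kappa'_j\rho$. Choose a polynomial $\psi$ with $\psi(\kappa_i)=(\kappa_i-\kappa_j')^{-1}$ for all $i$.

Multiply (3.3) by $\rho$ on the left and by $\psi(\Omega_2)\rho$ on the right, and apply $\operatorname{Str}_2$. The left side becomes $\operatorname{Str}_2(\rho T_1\rho)=\rho$. By Lemma 3.1 the right side becomes $-\xi^2\sum_i\beta_i\psi(\kappa_i)\,\rho$.

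So the eigenvalue $1-\xi^2\sum_i\beta_i/(u-\kappa_i)$ of $B(u)$ on $V_\mu$ vanishes at $u=\kappa'_1,\dots,\kappa'_N$. It therefore equals $\prod_j(u-\kappa_j')/(u-\kappa_j)$, and (3.2) follows by density. Now take the residue at $u=\kappa_i$. We have $\kappa_i-\kappa'_i=-2\xi^2\phi(v^{\mu_i})$, and $(\kappa_i-\kappa_j')/(\kappa_i-\kappa_j)$ is the value of the $j$-th factor in (3.1). Thus $\beta_i=2a_i(q^\mu)$.

The last statement follows by density, because $\Delta(z)$ acts on $V_\mu\otimes V$ as $\sum_i\chi(z)(q^{\mu+\epsilon_i})\,\pi_i$. $\square$

For a strict partition $\nu$ with exactly $N$ parts put
$$
w(\nu)=\Lambda(q^\nu)\prod_i\prod_{s=1}^{\nu_i-1}\phi(v^s)\,.
$$
For generic $\mu$ we have $w(\mu+\epsilon_i)=a_i(q^\mu)\,w(\mu)$. Let $W$ be a finite direct sum of modules $V_\nu$ with $\ell(\nu)=N$, and let $W_\nu$ be its isotypic components. For an even endomorphism $b$ of $W$ define
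$$
\operatorname{Tr}_W b=\sum_\nu w(\nu)\operatorname{tr}(b\,|\,W_\nu)/\dim V_\nu\,.
$$
Here $\operatorname{tr}$ is the ordinary trace.

**Proposition 3.3.** *Suppose that all constituents of $W$ are generic. Then for any even endomorphism $b$ of $W\otimes V$,*
$$
\operatorname{Tr}_W(\operatorname{Str}bF)=\operatorname{Tr}_{W\otimes V}b\,.
$$

*Proof.* By naturality of $F$, both sides are additive over a decomposition of $W$ into irreducible modules. So we may assume that $W=V_\mu$, and that $b$ is an endomorphism of the image of one projector $\pi_i$.

These endomorphisms form an algebra of dimension $4$ for even $N$, and of dimension $8$ for odd $N$. On the image of $\pi_i$ the operators $J$ and $F$ anticommute, and their squares are non-zero scalars. So they generate a $2\times2$ matrix algebra. For odd $N$ the automorphism $\theta$ of $V_\mu$ supercommutes with both, and the three operators generate a simple superalgebra of dimension $8$. Hence the even endomorphisms are spanned by $1$ and $F$, together with $\theta J$ and $\theta JF$ when $N$ is odd.

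For $b=1$ both sides equal $2w(\mu+\epsilon_i)$, by Proposition 3.2. For the other three elements the left side vanishes by Lemma 3.1, since $F^2$ is a polynomial in $\Omega$. The right side vanishes because each of them anticommutes with an invertible operator, namely $J$ or $\theta$. $\square$

**Theorem 3.4.** *We have $\chi(C_\lambda)=\mathcal M(Q_\lambda)\,1$.*

*Proof.* Let $f=\sum_\alpha f_\alpha t^\alpha$ be the character of $\Theta_\lambda V^{\otimes n}$. It equals $2^{n-\ell(\lambda)}g_\lambda Q_\lambda$. Take $\mu$ with all the numbers $\mu_i-\mu_{i+1}$ and $\mu_N$ greater than $n$. Applying Proposition 3.3 $n$ times gives
$$
w(\mu)\,\chi(\operatorname{Str}\Theta_\lambda F_1\cdots F_n)(q^\mu)=\operatorname{Tr}_{V_\mu\otimes V^{\otimes n}}\Theta_\lambda=\sum_\nu m_\nu\,w(\nu)\,,
$$
where $m_\nu$ is the multiplicity of $V_\nu$ in $V_\mu\otimes\Theta_\lambda V^{\otimes n}$. Since $\ell(\mu)=N$, we have
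$$
P_\mu=\det(t_i^{\mu_j})\prod_{i<j}\frac{t_i+t_j}{t_i-t_j}\,.
$$
Hence $fP_\mu=\sum_\alpha f_\alpha P_{\mu+\alpha}$, so that $m_{\mu+\alpha}=f_\alpha$. Finally, $w(\mu+\alpha)/w(\mu)$ is the value of $\Lambda^{-1}\tau^\alpha\Lambda$ at $q^\mu$. The theorem follows by density. $\square$

Put $p_r=\sum_i(y_i^r-y_i^{-r})$ for $r\ge1$. We will use the function
$$
\Psi(u)=\prod_j\frac{uy_j-1}{u-y_j}=K^2\exp\sum_{r\ge1}\frac{p_ru^{-r}}r\,,\qquad \Psi(u^{-1})=\Psi(u)^{-1}. \tag{3.4}
$$

**Proposition 3.5.** *The image $\chi(C_{(n)})$ is a non-zero multiple of $p_n$ plus a polynomial in $p_1,\dots,p_{n-1}$.*

*Proof.* Assign degree $m$ to $p_m$. Let $g$ be a polynomial in the $p_m$, and let $r$ be odd. We claim that $\mathcal M_rg$ is a polynomial in the $p_m$ of degree at most $r+\deg g$, with coefficients independent of $N$.

Let $\hat g(u)$ be obtained from $g$ by the substitution
$$
p_m\mapsto p_m+(v^ru)^m-(v^ru)^{-m}-u^m+u^{-m}.
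$$
Thus $\hat g(y_i)=\sigma_i^rg$. Consider the differential form
$$
\hat g(u)\,\frac{\Psi(u)}{\Psi(v^ru)}\,(v^ru-u^{-1})\prod_{s=1}^{r-1}\phi(v^su)\,\frac{du}u\,.
$$
The sum of its residues at $y_1,\dots,y_N$ is $(v^r-1)(v^{-1}-v)\,\mathcal M_rg$. Its other poles are at $v^{-r}y_i^{-1}$, $0$ and $\infty$. As $r$ is odd, the form is invariant under $u\mapsto v^{-r}u^{-1}$. So the above sum is minus the residue at $\infty$. Give $u$ degree $1$. The claim now follows from (3.4).

Since $Q_{(n)}$ is a polynomial in the odd power sums, $\chi(C_{(n)})$ is a polynomial in the $p_m$ of degree at most $n$, independent of $N$. To find its part of degree $n$, take $N\ge n$ and let all the $y_i$ tend to infinity proportionally. Then $p_m$ is replaced by the power sum $\sum_iy_i^m$. Also $\Lambda$ is replaced by $\Lambda_\infty=\det(y_i^{1-j})$, and $\tau_i$ by $y_i\sigma_i/(v^{-1}-v)$.

Let $\Upsilon$ multiply each monomial $y^\alpha$ by $v^{\sum\alpha_i(\alpha_i-1)/2}$. Then $y_i\sigma_i=\Upsilon y_i\Upsilon^{-1}$. For a Schur polynomial $s_\nu$ we have $s_\nu\Lambda_\infty=\det(y_i^{\nu_j+1-j})$. Therefore
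$$
\Lambda_\infty^{-1}\,s_\nu(y_1\sigma_1,\dots,y_N\sigma_N)\,\Lambda_\infty=v^{c(\nu)}s_\nu(y)\,,
$$
where $c(\nu)$ is the sum of the contents of $\nu$. Now $Q_{(n)}=2\sum_ms_{(n-m,1^m)}$, and the $n$-th power sum occurs in $s_{(n-m,1^m)}$ with coefficient $(-1)^m/n$. So the coefficient of $p_n$ is
$$
\frac2{n\,(v^{-1}-v)^n}\,\sum_{m=0}^{n-1}(-1)^mq^{\,n(n-1-2m)}\ne0\,.\qquad\square
$$

## 4. Centre of the quantum queer superalgebra

Let $\Gamma_N$ be the algebra of symmetric Laurent polynomials $f$ in $y_1,\dots,y_N$ such that $f(t,t^{-1},y_3,\dots,y_N)$ is independent of $t$. For $N\le1$ the last condition is void. This ring occurs in the theory of periplectic supercharacters [25], and its polynomial part occurs in $K$-theoretic Schubert calculus [26].

We obtain the constraints on $\chi(\mathrm Z_N)$ from the poles of $\mathcal M_1$, without using Verma modules. The link between poles of Macdonald operators and conditions on shifted hyperplanes is familiar from [27].

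**Lemma 4.1.** *Let $\mathcal A$ be a space of Laurent polynomials in $K_1,\dots,K_N$ such that $1\in\mathcal A$ and $\mathcal M_1\mathcal A\subset\mathcal A$. Then $\mathcal A\subset\Gamma_N\oplus K\Gamma_N$.*

*Proof.* We may assume that $N\ge2$. Let $f\in\mathcal A$ and $\delta=\pm1$. Consider the two hypersurfaces $K_1=\delta K_2$ and $qK_1K_2=\delta$. Along each of them $a_1$ has a pole, while $a_3,\dots,a_N$ have none. The function
$$
\mathcal M_1f-(\sigma_2f)\,\mathcal M_11=a_1(\sigma_1f-\sigma_2f)+\sum_{i>2}a_i(\sigma_if-\sigma_2f)
$$
is a Laurent polynomial. So $\sigma_1f=\sigma_2f$ on both hypersurfaces.

On the second one this says that $f(t,\delta t^{-1},K_3,\dots,K_N)$ is invariant under $t\mapsto qt$. Hence
$$
f(t,\delta t^{-1},K_3,\dots,K_N)\ \text{ is independent of }t. \tag{4.1}
$$

Let $s$ be the substitution $(K_1,K_2)\mapsto(\delta K_2,\delta K_1)$. It commutes with $\mathcal M_1$, so the space $\mathcal N=\{f-sf: f\in\mathcal A\}$ is preserved by $\mathcal M_1$. We claim that all elements of $\mathcal N$ vanish on each hypersurface $Y_m:K_1=\delta q^mK_2$ with $m\ge0$.

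For $m=0$ this is evident. For $m=1$ it is the equality $\sigma_1f=\sigma_2f$ on $Y_0$. Suppose that the claim holds for $m-1$ and $m$, where $m\ge1$. At a general point of $Y_m$ all the $a_i$ are regular, and $a_1\ne0$. For $g\in\mathcal N$, the functions $\mathcal M_1g$ and $\sigma_2g,\dots,\sigma_Ng$ vanish on $Y_m$. Hence so does $\sigma_1g$, which means that $g$ vanishes on $Y_{m+1}$. This proves the claim, and so $\mathcal N=0$.

The same argument applies to any pair of indices. Thus $f$ is invariant under permutations of the $K_i$ and under even numbers of sign changes. So $f=f_0+Kf_1$, where $f_0$ and $f_1$ are symmetric Laurent polynomials in the $y_i$. Using (4.1) with both values of $\delta$, we get $f_0,f_1\in\Gamma_N$. $\square$

**Lemma 4.2.** *The algebra $\Gamma_N$ is generated by $K^{\pm2}$ and $p_1,p_2,\dots$*

*Proof.* These elements generate a subalgebra $\mathcal R_N\subset\Gamma_N$. For any $m\in\mathbb Z$,
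$$
\sum_iy_i^m\prod_{j\ne i}\frac{y_iy_j-1}{y_i-y_j}\in\mathcal R_N\,. \tag{4.2}
$$
Indeed, this is the sum of the residues of $u^m\Psi(u)/(u^2-1)$ at $y_1,\dots,y_N$. The residues at $\pm1$ are constants. Those at $0$ and $\infty$ belong to $\mathcal R_N$ by (3.4).

We next show by induction on $N$ that for any integers $m_1,\dots,m_N$,
$$
\det(y_i^{m_j})\prod_{i<j}\frac{y_iy_j-1}{y_i-y_j}\in\mathcal R_N\,. \tag{4.3}
$$
Expand the determinant along its first column. We get the sum (4.2) for $m=m_1$, with the $i$-th term multiplied by one fixed element of $\mathcal R_{N-1}$, taken in the variables other than $y_i$. That element is a polynomial in $p_r-y_i^r+y_i^{-r}$ and $(K^2/y_i)^{\pm1}$. So it is a Laurent polynomial in $y_i$ whose coefficients lie in $\mathcal R_N$ and do not depend on $i$. Now (4.3) follows from (4.2).

The elements (4.3) span all symmetric Laurent polynomials divisible by $\prod_{i<j}(y_iy_j-1)$. The lemma is clear for $N\le1$. Let $N\ge2$ and $f\in\Gamma_N$. The restriction of $f$ to $y_{N-1}y_N=1$ lies in $\Gamma_{N-2}$. By induction it is also the restriction of some $f'\in\mathcal R_N$. Then $f-f'$ is divisible by $\prod_{i<j}(y_iy_j-1)$, and so lies in $\mathcal R_N$. $\square$

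**Theorem 4.3.** *The map $\chi$ is an isomorphism of $\mathrm Z_N$ onto $\Gamma_N\oplus K\Gamma_N$. The algebra $\mathrm Z_N$ is generated by $K^{\pm1}$ together with either of the two families*
$$
\operatorname{Str}X^r\quad(r\ge1)\,,\qquad\qquad C_{(r)}\quad(r\ge1)\,.
$$

*Proof.* We know that $\chi$ is injective. By Proposition 3.2 and Lemma 4.1 its image lies in $\Gamma_N\oplus K\Gamma_N$. By Lemma 4.2 it remains to show that the image of each family generates all the $p_r$.

For the second family this is Proposition 3.5. By Lemma 3.1, the coefficients of $B(u)-1$ are linear combinations of elements of the first family. By (3.2) the coefficient of $u^{-r}/r$ in $\log\chi(B(u))$ is
$$
\sum_j\bigl(\kappa(y_j)^r-\kappa(v^{-1}y_j)^r\bigr).
$$
This is a non-zero multiple of $p_r$ plus a linear combination of $p_1,\dots,p_{r-1}$. $\square$

All these generators are defined over $\mathbb C(q)$, so the theorem holds over that field too. Up to non-zero factors, the $\operatorname{Str}X^r$ are the central elements of Savage; see [16, Section 4]. Thus Theorem 4.3 proves the conjecture of [15, Section 8].

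Unlike their classical counterparts, the $C_\lambda$ do not even span a subalgebra. To see this, put $K_2=\dots=K_N=1$. By stability $\chi(C_\lambda)$ vanishes if $\ell(\lambda)>1$, while $\chi(C_{(n)})$ becomes $2\phi(y_1)\phi(vy_1)\cdots\phi(v^{n-1}y_1)$. The function $\phi(y_1)^2$ is not a linear combination of these products and $1$.

The spanning property is restored as follows. Put
$$
\Pi_n=(1-X_1)\cdots(1-X_n).
$$

**Theorem 4.4.** *The centre $\mathrm Z_N$ is spanned by the elements $K^m\operatorname{Str}(\Pi_nh)$, where $m\in\mathbb Z$, $n\ge0$ and $h\in H_n$.*

*Proof.* Let $\mathcal C\subset\mathrm Z_N$ be the span of the elements $\operatorname{Str}(\Pi_nh)$. Let $\hat H_n$ be the algebra generated by $H_n$ and $X_1$. It contains $X_1^{\pm1},\dots,X_n^{\pm1}$, and it commutes with $X_{n+1}$. We first show that
$$
\operatorname{Str}(\Pi_nb)\in\mathcal C\quad\text{for all }b\in\hat H_n\,. \tag{4.4}
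$$
By (2.4) we have $X_{n+1}T_n^{-1}=\tilde T_nX_n$. So for $h\in H_n$, Lemma 2.2(b) gives
$$
\Pi_nh\,(1-X_n)=\operatorname{Str}_{n+1}(\Pi_{n+1}h\,T_n^{-1}).
$$
A word in $H_n$ and $X_1$ which involves $X_1$ can be written as $hX_nb'$, where $b'$ has one factor $X_1$ fewer. Then
$$
\operatorname{Str}(\Pi_nhX_nb')=\operatorname{Str}(\Pi_nhb')-\operatorname{Str}(\Pi_{n+1}h\,T_n^{-1}b').
$$
This proves (4.4) by induction on the number of factors $X_1$, for all $n$ at once.

Next, (2.5) and (3.2) show that on every module $V_\mu\otimes V$,
$$
B(u)\otimes1=R(u,\Omega)\,\Delta(B(u))\,,\qquad R(u,\Omega)=\frac{u^2-(v+v^{-1})\,u\,\Omega+\Omega^2+4\xi^2}{(u-\Omega)^2}\,.
$$
By Lemma 2.1 the same identity holds in $\mathrm U_N\otimes\operatorname{End}V$. Iterating it, we get
$$
B(u)\otimes1=\prod_{k=1}^nR(u,\Omega_k)\cdot\bigl(1-\xi^2\operatorname{Str}_{n+1}F_{n+1}(u-\Omega_{n+1})^{-1}\bigr).
$$
Here $2\xi F_{n+1}=(1-X_{n+1})(1+X_{n+1}^{-1})$. Multiply on the left by $\Pi_nh$ and apply $\operatorname{Str}$. By (4.4) all coefficients of $\operatorname{Str}(\Pi_nh)\,B(u)$ lie in $\mathcal C$. Since $1\in\mathcal C$, the space $\mathcal C$ contains the algebra generated by the coefficients of $B(u)$. By the proof of Theorem 4.3, that algebra and $K^{\pm1}$ generate $\mathrm Z_N$. $\square$

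## 5. Capelli identity for the quantum queer superalgebra

Fix a second positive integer $M$, and put $N_0=\min(M,N)$. Let $V'$ be the defining module of $\mathrm U_M$, with basis $e'_a$. We use the same letters for the action of $H_n$ on $V^{\otimes n}$ and on $V'^{\otimes n}$.

Let $\mathcal F$ be the free algebra on generators $x_{ia}$ of parity $\bar\imath+\bar a$. Put
$$
x=\sum_{i,a} x_{ia}\otimes E_{ia}\in\mathcal F\otimes\operatorname{Hom}(V',V).
$$
Write $x_k$ for $x$ acting in the $k$-th tensor factor. The same convention will apply to the matrices $d$ and $\partial$ below. The symbols $X_k$ and $F_k$ keep their meaning from Section 2.

The *quantum coordinate superalgebra* $\mathcal P$ of [20] is the quotient of $\mathcal F$ by the relations
$$
Jx=xJ\,,\qquad T_1x_1x_2=x_1x_2T_1\,. \tag{5.1}
$$
At $q=1$ it becomes the free supercommutative algebra used in [5]. Its component $\mathcal P_m$ of degree $m$ is spanned by the entries of $x_1\cdots x_m$, and is dual to $\operatorname{Hom}_{H_m}(V'^{\otimes m},V^{\otimes m})$.

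Let $\mathrm U_N$ act trivially on $V'$, and let $\mathrm U_M$ act trivially on $V$. Define supercommuting actions $\gamma$ of $\mathrm U_N$ and $\gamma'$ of $\mathrm U_M$ on $\mathcal P_m$ by requiring
$$
x_1\cdots x_m:\ V'^{\otimes m}\to\mathcal P_m\otimes V^{\otimes m}
$$
to be a homomorphism for both algebras. Thus $\mathcal P_m$ is a quotient of $V'^{\otimes m}\otimes(V^{\otimes m})^*$. Duality reverses the order of tensor factors, so left multiplication
$$
x:\mathcal P\otimes V'\to\mathcal P\otimes V
$$
is a homomorphism of $\mathrm U_N$-modules.

From (B) we get the Howe duality of [20]. Namely, $\mathcal P_m=\bigoplus\mathcal P_\mu$, summed over the strict partitions $\mu$ of $m$ with $\ell(\mu)\le N_0$. Here $\mathcal P_\mu$ is spanned by the entries of $\Theta_\mu x_1\cdots x_m$. It is an absolutely irreducible $\mathrm U_N\otimes\mathrm U_M$-module, and a constituent of $V_\mu^*\otimes V_\mu'$. The highest weight of $V_\mu^*$ is $(-\mu_N,\dots,-\mu_1)$, and the elements of $\chi(\mathrm Z_N)$ are symmetric. So
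$$
z\in\mathrm Z_N\ \text{ acts on }\mathcal P_\mu\text{ as }\ \chi(z)(q^{-\mu})\,. \tag{5.2}
$$

**Proposition 5.1.** *There is a unique even linear map $d:\mathcal P\otimes V\to\mathcal P\otimes V'$ which vanishes on $1\otimes V$ and satisfies the Leibniz rule*
$$
d_1T_1x_1=x_2\,\tilde T_1^{-1}d_2+G_1 \tag{5.3}
$$
*on $\mathcal P\otimes V'\otimes V$. Put $\partial=(d-J^{-1}dJ)/2$. Then on $\mathcal P\otimes V$ we have*
$$
X=1-\xi\,x\,d\,,\qquad F=x\,\partial\,.
$$

*Proof.* By Lemma 2.2(a), to prescribe $d_1T_1x_1$ is to prescribe all products of an entry of $d$ with an entry of $x$. So (5.3) defines recursively a unique map $d:\mathcal F\otimes V\to\mathcal P\otimes V'$. We must show that its entries annihilate the ideal of relations.

By (5.3), the elements of that ideal which they annihilate form a left ideal. Hence, using Lemma 2.2(a) again, it suffices to prove
$$
d_1T_1\,(J_1x_1-x_1J_1)=0\,,\qquad d_1T_1T_2\,(T_1x_1x_2-x_1x_2T_1)=0\,. \tag{5.4}
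$$

The first equality says that $J_2\,(d_1T_1x_1)=(d_1T_1x_1)\,J_1$. It follows from (5.1) and (5.3), because $J_2\tilde T_1^{-1}=\tilde T_1^{-1}J_1$ and $J_2G_1=G_1J_1$.

By the braid relation, the second equality says that $T_2Y=YT_1$ for $Y=d_1T_1T_2x_1x_2$. Applying (5.3) twice, we get
$$
Y=x_2x_3\,\tilde T_1^{-1}\tilde T_2^{-1}d_3+\bigl(x_2\tilde T_1^{-1}G_2+G_1T_2x_2\bigr).
$$
The first summand has the required property by (5.1), since $\tilde T_1^{-1}\tilde T_2^{-1}=J_1^{-1}T_1T_2J_3$.

For the second summand, (2.2) gives $\tilde T_1^{-1}G_2=(1+J_1J_3)T_1-\xi G_1$. Also $G_1T_2^{-1}=T_2^{-1}(1+J_1J_3)$. So that summand equals $\Phi T_1+T_2^{-1}\Phi$, where $\Phi=(1+J_1J_3)\,x_2$. By the quadratic relations,
$$
T_2\,(\Phi T_1+T_2^{-1}\Phi)=T_2\Phi T_1+\Phi=(\Phi T_1+T_2^{-1}\Phi)\,T_1\,.
$$
This proves (5.4).

Since $x$ is a homomorphism, naturality gives $X_2x_1=x_1X^{(2)}$. By (2.4) this reads
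$$
X^{(1)}T_1x_1=\tilde T_1^{-1}x_1X^{(2)}.
$$
The operator $1-\xi xd$ satisfies the same relation. Indeed, by (5.3), (5.1) and (2.2),
$$
(1-\xi x_1d_1)\,T_1x_1=(T_1-\xi G_1)\,x_1-\xi\,\tilde T_1^{-1}x_1x_2d_2=\tilde T_1^{-1}x_1\,(1-\xi x_2d_2)\,.
$$
Both operators are the identity on $1\otimes V$. By Lemma 2.2(a) and induction on the degree, they coincide. Conjugating by $J$ gives $X^{-1}=1-\xi\,x\,J^{-1}dJ$, and hence $F=x\partial$. $\square$

At $q=1$ the rule (5.3) becomes the usual commutation relation between coordinates and left derivations, and $\partial=d$. The next theorem gives the universal Capelli identities; compare [8, 10, 11].

**Theorem 5.2.** *On $\mathcal P\otimes V^{\otimes n}$ we have*
$$
\Pi_n=\xi^n\,x_1\cdots x_n\,d_n\cdots d_1\,,\qquad F_1\cdots F_n=x_1\cdots x_n\,\partial_n\cdots\partial_1\,.
$$

*Proof.* The map $x_1\cdots x_{n-1}:\mathcal P\otimes V'^{\otimes(n-1)}\to\mathcal P\otimes V^{\otimes(n-1)}$ is a homomorphism of $\mathrm U_N$-modules. By naturality and Proposition 5.1,
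$$
F_n\,x_1\cdots x_{n-1}=x_1\cdots x_{n-1}\,F^{(n)}=x_1\cdots x_n\,\partial_n\,.
$$
The $F_k$ commute, so the second identity follows by induction on $n$. The first is proved in the same way. $\square$

For a strict partition $\lambda$ of $n$ define the normally ordered operator
$$
I_\lambda=2^{\ell(\lambda)-n}\,g_\lambda^{-1}\,\operatorname{Str}(\Theta_\lambda\,x_1\cdots x_n\,\partial_n\cdots\partial_1)\,.
$$

We recall some facts from [6]. A symmetric polynomial in $s_1,\dots,s_N$ is *supersymmetric* if its value at $s_2=-s_1$ is independent of $s_1$. The factorial polynomials $Q^*_\lambda$ with $\ell(\lambda)\le N$ form a basis of the supersymmetric polynomials. The top component of $Q^*_\lambda$ is $Q_\lambda$. For strict $\mu$, the value $Q_\lambda^*(\mu)$ is a non-zero multiple of the number of standard shifted tableaux of shape $\mu/\lambda$. So it is non-zero exactly when $\lambda\subset\mu$.

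**Theorem 5.3.** *For all $M$ and $N$ we have $\gamma(C_\lambda)=I_\lambda$. The eigenvalue of $I_\lambda$ on $\mathcal P_\mu$ is the value of the Laurent polynomial $\mathcal M(Q_\lambda)\,1$ at $y_i=q^{-2\mu_i}$. It is non-zero if and only if $\lambda\subset\mu$, and it tends to $Q^*_\lambda(\mu)$ as $q\to1$. In particular, $I_\lambda\ne0$ if and only if $\ell(\lambda)\le M,N$.*

*Proof.* The first two statements follow from Theorems 5.2 and 3.4 and from (5.2).

The operator $I_\lambda$ annihilates $\mathcal P_m$ for $m<n$. For $m\ge n$ it maps $\mathcal P_m$ into the span of the entries of $\Theta_\lambda x_1\cdots x_m$, where $\Theta_\lambda$ acts in the first $n$ factors. By the Pieri rule this span lies in the sum of the $\mathcal P_\mu$ with $\mu\supset\lambda$. So the eigenvalue is zero unless $\lambda\subset\mu$. Taking $M\ge N$, we see that $\chi(C_\lambda)(q^{-\mu})=0$ for all strict $\mu\not\supset\lambda$ with $\ell(\mu)\le N$.

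Now suppose that $\ell(\lambda)\le N$, and substitute $q=e^\hbar$ and $y_i=q^{-2s_i}$. The Laurent polynomial $\chi(C_\lambda)\in\Gamma_N$ becomes a Laurent series in $\hbar$ whose coefficients are supersymmetric polynomials in the $s_i$. As $\hbar\to0$ we have $\phi(y_i)\to s_i$ and $\Lambda\to\prod_{i<j}(s_i-s_j)/(s_i+s_j)$, while $\sigma_i$ is the shift $s_i\mapsto s_i-1$. By Theorem 3.4 the series has no negative powers of $\hbar$, and its constant term $f$ has top component $Q_\lambda$.

So $f-Q_\lambda^*$ is a linear combination of the $Q^*_\nu$ with $|\nu|<n$. It vanishes at all strict $\mu$ with $|\mu|<n$ and $\ell(\mu)\le N$, and is therefore zero. In particular, the eigenvalue is non-zero when $\lambda\subset\mu$. $\square$

It follows that the $C_\lambda$ with $\ell(\lambda)\le N$ are linearly independent. Up to a constant factor, the limits $Q^*_\lambda(\mu)$ are the eigenvalues of the operators in [5, Theorem 4.7].

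Let $\mathcal{PD}$ be the algebra of operators on $\mathcal P$ generated by the entries of $x$ and $d$, and by $\gamma(K)^{\pm1}$. Note that $\gamma(K)$ acts on $\mathcal P_m$ as $q^{-m}$. Let $\mathcal I$ consist of those elements of $\mathcal{PD}$ which supercommute with both $\gamma(\mathrm U_N)$ and $\gamma'(\mathrm U_M)$.

**Theorem 5.4.** *We have $\mathcal I=\gamma(\mathrm Z_N)=\gamma'(\mathrm Z_M)\cong\mathrm Z_{N_0}$. This algebra is generated by $\gamma(K)^{\pm1}$ and $I_{(1)},I_{(2)},\dots$ It is spanned by the operators*
$$
\gamma(K)^m\operatorname{Str}(x_1\cdots x_n\,d_n\cdots d_1\,h)\,,\qquad m\in\mathbb Z,\quad n\ge0,\quad h\in H_n\,.
$$

*Proof.* By Theorem 4.3 and Lemma 4.2, both $\gamma(\mathrm Z_N)$ and $\gamma'(\mathrm Z_M)$ are generated by the operators which act on $\mathcal P_\mu$ as $q^{\pm|\mu|}$ and as $\sum_i(v^{r\mu_i}-v^{-r\mu_i})$. So they coincide, and are isomorphic to $\mathrm Z_{N_0}$. By Theorems 4.3, 4.4 and 5.2 they lie in $\mathcal I$, and have the stated generators and spanning set.

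It remains to prove that any $I\in\mathcal I$ belongs to $\gamma(\mathrm Z_N)$. Such an operator acts on each $\mathcal P_\mu$ by a scalar $I(\mu)$. In particular, it is even.

*Step 1. There is a Laurent polynomial $f_I$ in $K_1,\dots,K_{N_0}$ such that $I(\mu)=f_I(q^{-\mu})$ for all $\mu$.*

Let $\iota:V'\to V$ send $e_a'$ to $e_a$ if $|a|\le N_0$, and to zero otherwise. The assignment $x\mapsto\iota$ defines a homomorphism $\eta:\mathcal P\to\mathbb K$. By Theorem 5.2,
$$
\xi^n\,(\eta\otimes\iota^{\otimes n})\,d_n\cdots d_1=(\eta\otimes1)\,\Pi_n\,.
$$
So $\eta$ composed with any product of entries $d_{ai}$ with $|a|\le N_0$ belongs to $\eta\,\gamma(\mathrm U_N)$.

The rule (5.3) shows that $d_{ai}$ lowers the $\mathrm U_M$-weight by $\epsilon_{|a|}$. So a product involving an entry with $|a|>N_0$ annihilates the subalgebra $\mathcal P^0$ generated by the $x_{ia}$ with $|a|\le N_0$. By (5.3) we can write $I$ in normal order. Hence there is an even $u\in\mathrm U_N$ with $\eta I=\eta\,\gamma(u)$ on $\mathcal P^0$.

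Fix $\mu$ and put $m=|\mu|$. Let $W\subset\mathcal P_\mu$ be the subspace of weight $-\mu$ for $\mathrm U_N$ and of weight $\mu$ for $\mathrm U_M$. It is non-zero, and lies in $\mathcal P^0$. The functional $\eta$ vanishes on a weight vector unless its two weights are opposite. Replace $u$ by its component of weight zero. Then $\eta$ annihilates the subspace $W'=(I-\gamma(u))W$ of $W$.

This subspace is preserved by the elements of $\mathrm U_M$ of weight zero. So it is annihilated by $\eta\,\gamma'(u')$ for every $u'\in\mathrm U_M$. Under the duality between $\mathcal P_m$ and $\operatorname{Hom}_{H_m}(V'^{\otimes m},V^{\otimes m})$, these functionals are the maps $\iota^{\otimes m}u'$. By (B) they include all $H_m$-homomorphisms with image in $(\iota V')^{\otimes m}$. That space contains all vectors of weight $\mu$ in $V^{\otimes m}$, so these functionals separate the points of $W$. Hence $W'=0$.

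Thus $u$ acts as the scalar $I(\mu)$ on the space of weight $-\mu$ in $V_\mu^*$. That space is dual to the highest weight space of $V_\mu$. Let $u^*$ be the image of $u$ under the antiautomorphism which defines the dual module. It does not depend on $\mu$, and (2.3) gives $I(\mu)=\chi(u^*)(q^\mu)$. This completes Step 1.

*Step 2. The space of all the $f_I$ is preserved by the operator $\mathcal M_1$ in $N_0$ variables.*

Put $I'=\operatorname{Str}(x\,I\,\partial)\in\mathcal{PD}$, and fix $m\ge1$. Since $p_1$ separates strict partitions, some $z\in\mathrm Z_N$ acts on $\mathcal P_{m-1}$ as $I$ does. As $x$ is a homomorphism, on $\mathcal P_m\otimes V$ we have
$$
x\,I\,\partial=x\,\gamma(z)\,\partial=\Delta(z)\,x\,\partial=\Delta(z)\,F\,.
$$
So $I'$ acts on $\mathcal P_m$ as a central element, and therefore $I'\in\mathcal I$. By Proposition 3.2, (5.2) and stability, for any $\mu$ which is generic in rank $N_0$,
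$$
I'(\mu)=2\sum_{i\le N_0}a_i(q^{-\mu})\,I(\mu-\epsilon_i)\,,
$$
where the $a_i$ are taken in $N_0$ variables. By density $f_{I'}=2\mathcal M_1f_I$. This completes Step 2.

By Lemmas 4.1 and 4.2, every $f_I$ is now a polynomial in $K^{\pm1}$ and the $p_r$. By Theorem 4.3, the same polynomial taken in $N$ variables equals $\chi(z)$ for some $z\in\mathrm Z_N$. Then $I=\gamma(z)$. $\square$
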